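\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\zone}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dqc}{\mathsf{D}}
\newcommand{\roc}{\mathsf{R_0}}
\newcommand{\qqc}{\mathsf{Q}}
\newcommand{\De}{\mathsf{Dec}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}

\title{Separations for Transitive Functions via Cyclic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function is transitive if any input bit can be sent to any other by a permutation that preserves the function. Chakraborty, Kayal and Paraashar constructed a transitive function whose deterministic query complexity is, up to logarithmic factors, at least the fourth power of its quantum query complexity, the square of its zero-error randomized query complexity, and the square of its degree.

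This work gives a short proof of their theorem. We store pointers as offsets and encode symbols as bit strings up to rotation, so that the only group needed is the group of cyclic shifts. All four complexity bounds are proved directly. The only outside result used is quantum search.
\end{abstract}

\section{Introduction}

How much larger can the deterministic query complexity $\dqc(F)$ of a total Boolean function $F$ be than its zero-error randomized query complexity $\roc(F)$, its bounded-error quantum query complexity $\qqc(F)$, or its degree $\deg(F)$? Results of two kinds bear on this question.
\begin{itemize}
\item Relationships: every $F$ has $\dqc(F)\le\roc(F)^2$ (see the survey \cite{BW}) and $\dqc(F)=O(\qqc(F)^4)$ \cite{ABKRT}.
\item Separations: G\"o\"os, Pitassi and Watson \cite{GPW} introduced \emph{pointer functions}, which give a nearly quadratic gap between $\dqc$ and $\deg$. Ambainis et al.\ \cite{ABBLSS} found a variant that meets both relationships above up to logarithmic factors.
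\end{itemize}

\noindent\textbf{Transitive Functions:} Symmetry can shrink such gaps. For example, if $F$ depends only on the Hamming weight of its input, then $\dqc(F)$, $\roc(F)$ and $\deg(F)$ agree up to constant factors \cite{BW}. Chakraborty, Kayal and Paraashar showed that the weaker requirement of transitivity leaves all three separations intact.

\begin{theorem}[{\cite[Theorem 1.1]{CKP}}]\label{thm:ckp}
Some family of total transitive Boolean functions $F$, with $\dqc(F)\to\infty$, satisfies
\[
\dqc(F)=\tOm(\qqc(F)^4),\qquad \dqc(F)=\tOm(\roc(F)^2),\qquad \dqc(F)=\tOm(\deg(F)^2).
\]
\end{theorem}

Their proof starts from the function of \cite{ABBLSS}, whose input is a matrix of cells that point to one another. Moving the cells invalidates the pointers. They therefore design an encoding, and a group acting on it, in which permuting the bits inside each cell rewrites its pointers in step with the movement of the cells.

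\medskip
\noindent\textbf{Our Results:} We use pointers that never need rewriting. This gives the following theorem, from which Theorem~\ref{thm:ckp} is immediate.

\begin{theorem}\label{thm:main}
For every sufficiently large power of two $n$, there is a total Boolean function $F$ on $12n^2\log n$ bits that is invariant under cyclic shifts and satisfies
\[
\dqc(F)\ge n^2,\qquad \qqc(F)=\tO(\sqrt n),\qquad \roc(F)=O(n\log^3 n),\qquad \deg(F)=O(n\log n).
\]
\end{theorem}

Section~\ref{sec:proof} contains the whole proof, and Table~\ref{tab:compare} compares it with the original one.

\begin{table}[ht]
\centering\small
\begin{tabular}{lp{6.6cm}p{4.4cm}}
\toprule
 & Proof in \cite{CKP} & This proof\\
\midrule
Pointers & addresses in a balanced binary code & offsets\\
Encoding of a cell & 24 blocks with prescribed Hamming weights & a bit string up to rotation\\
Group & an iterated wreath product, together with permutations of parts and blocks & cyclic\\
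Transposed inputs & a second case in the outer function & do not arise\\
Bounds on $\roc$, $\qqc$ & quoted from \cite{ABBLSS} & proved, from one procedure\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:ckp}.}\label{tab:compare}
\end{table}

Our function is itself a pointer function, and several of its ideas are borrowed. A distinguished column that rules out every other column through pointers is due to \cite{GPW}. Back pointers (called votes below), the adversary strategy, and the plan of moving to columns with fewer and fewer disqualifying cells are due to \cite{ABBLSS}. The split into an outer function and an inner decoding function follows \cite{CKP}. Offsets and rotation classes (necklaces) are standard devices, and Claim~\ref{cl:good} uses the double-sampling argument familiar from $\varepsilon$-nets \cite{HW}. Cyclically invariant functions on $M$ bits with $\qqc=\tO(M^{1/4})$ go back to Sun, Yao and Zhang \cite{SYZ}.

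Recent separations for general functions also ask whether a unique ``winner'' exists \cite{BK,Ye}. In particular, Ben-David and Kothari \cite{BK} give a short construction with certificate complexity $\Omega(n^2)$ and $\qqc=\tO(\sqrt n)$. It does not yield Theorem~\ref{thm:ckp}, for two reasons. First, $\roc$ is at least the certificate complexity. Second, their function has about $n^3$ input bits, whereas a nonconstant transitive function on $M$ bits has $\qqc=\Omega(M^{1/4})$ \cite{SYZ}.

\section{Definitions and notation}

Throughout, $n$ is a sufficiently large power of two, logarithms are to base $2$, and $\Z_M$ denotes the integers modulo $M$. The symbols $\tO$ and $\tOm$ hide factors polylogarithmic in the input length, which for us means powers of $\log n$.

\subsection{Complexity measures}

We use the standard query models \cite{BW}. The measure $\dqc$ is the least worst-case number of queries of a deterministic algorithm. The measure $\roc$ is the least worst-case expected number of queries of a randomized algorithm that never errs. The measure $\qqc$ is the least number of queries of a quantum algorithm with error at most $1/3$. For a function over a larger alphabet, one query returns one symbol. The degree of a Boolean function is the degree of the real multilinear polynomial representing it. It is at most $\dqc$, as one sees by adding the indicators of the accepting leaves of a decision tree.

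We need Grover's algorithm in the following form.

\begin{theorem}[H\o yer, Mosca and de Wolf \cite{HMW}]\label{thm:search}
Suppose each of the bits $b_1,\dots,b_M$ can be computed with $T$ quantum queries and error at most $1/10$. Then $O(T\sqrt M)$ quantum queries suffice to find, with probability at least $2/3$, an index $i$ with $b_i=1$, if one exists.
\end{theorem}

By a \emph{search} we mean $O(\log n)$ runs of this algorithm, with each proposed index checked by the majority of $O(\log n)$ evaluations. A search makes $\tO(T\sqrt M)$ queries. Except with probability $1/n$, it finds an index with $b_i=1$ or correctly reports that there is none.

\subsection{Transitive functions}

\begin{defi}
A group of permutations of the input positions is \emph{transitive} if, for any two positions, one of its elements maps the first to the second. A function is \emph{transitive} if it is invariant under such a group.
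\end{defi}

The shifts $i\mapsto i+t$ form a transitive group on $\Z_M$. So a function on $\zone^{\Z_M}$ that is invariant under the shift by one position is transitive.

\section{Overview of the technique}

A transitive group has to move the cells, and it has to move the bits within a cell. For the first task, we place the cells on a cycle and let each pointer record the distance to its target. A shift moves a pointer and its target together, so the stored value stays correct. For the second task, we let all rotations of a bit string stand for the same symbol. If the bits of the cells are interleaved, a single cyclic shift does both.

The outer function must now treat all columns alike. In \cite{ABBLSS} the distinguished column reaches the others through a binary tree whose leaves are numbered by the columns. We use a linked list, each entry of which points one column further than the previous entry. This condition is unchanged by shifts, and it forces the list to reach every column. It is also local, so quantum search can check it.

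To find the distinguished column, our algorithms hold a candidate that has passed a test on $\ell$ random cells. Such a candidate suggests only $\tO(n/\ell)$ columns, one of which is the right one. We can thus afford to test each of them on $2\ell$ cells, and so double $\ell$.

\section{Separating deterministic query complexity from the other measures}\label{sec:proof}

\subsection{The cyclic pointer function $F$}

\subsubsection{Outer function $f$}

Let $N=2n^2$. The elements of $\Z_N$ are called \emph{cells}, and cell $u$ lies in \emph{column} $\col(u)=u\bmod n\in\Z_n$. So there are $n$ columns of $2n$ cells each. Let $\Sigma=\Z_n\times\Z_N\times\Z_N$. For an input $x\in\Sigma^{\Z_N}$ and a cell $u$ with $x_u=(a,b,d)$, put
\[
\vote(u)=\col(u)+a,\qquad \wit(u)=u+b,\qquad \nxt(u)=u+d.
\]
We say that $u$ \emph{votes for} the column $\vote(u)$, that the cell $\wit(u)$ is its \emph{witness}, and that $u$ is \emph{active} if $\nxt(u)\ne u$.

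\begin{defi}
Column $s$ \emph{wins} if the following conditions hold.
\begin{enumerate}
\item[(W1)] Every cell of column $s$ votes for $s$.
\item[(W2)] Column $s$ contains an active cell.
\item[(W3)] For every active cell $u$ of column $s$, the cell $\wit(u)$ votes for $s$, and $v=\nxt(u)$ is an active cell of column $s$ with $\col(\wit(v))=\col(\wit(u))+1$.
\end{enumerate}
Set $f(x)=1$ if some column wins, and $f(x)=0$ otherwise.
\end{defi}

\begin{observation}\label{obs:unique}
If $s$ wins, then every column contains a cell voting for $s$. Hence no other column satisfies (W1).
\end{observation}

\begin{proof}
Start at an active cell of column $s$ and follow $\nxt$ for $n-1$ steps. By (W3), the witnesses of the cells visited vote for $s$ and lie in $n$ consecutive columns.
\end{proof}

\subsubsection{Inner function $\De$}

Let $L=6\log n$. The strings in $\zone^L$ fall into at least $2^L/L\ge 4n^5=|\Sigma|$ classes under rotation. So we can fix an onto map $\De:\zone^L\to\Sigma$ that is constant on each class. For $z\in\zone^{\Z_{NL}}$, define
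\begin{equation}\label{eq:F}
F(z)=f(x),\qquad\text{where}\quad x_u=\De(z_u,z_{u+N},\dots,z_{u+(L-1)N}).
\end{equation}
Replacing $u$ by $u+N$ only rotates the argument of $\De$, so $x_u$ is well defined for $u\in\Z_N$. The function $F$ is total and has $NL=12n^2\log n$ input bits.

\subsection{Transitivity of $F$}

\begin{claim}\label{cl:trans}
$F$ is invariant under cyclic shifts.
\end{claim}

\begin{proof}
By \eqref{eq:F}, shifting $z$ by one position moves each symbol $x_u$ to cell $u+1$. The vote, witness and next cell specified by that symbol then all increase by $1$. So column $s$ wins before the shift exactly when column $s+1$ wins after it.
\end{proof}

\subsection{Properties of $F$}

\begin{claim}\label{cl:D}
$\dqc(f)\ge n^2$.
\end{claim}

\begin{proof}
The adversary answers by the following rule. The $i$th distinct cell queried in column $c$ is inactive and is its own witness. It votes for $c$ if $i\le n$, and for $i\bmod n$ if $n<i\le 2n$.

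After fewer than $n^2$ queries, some column $s$ has fewer than $n$ queried cells, and these all vote for $s$. Let the remaining cells of column $s$ also vote for $s$, and complete the other columns by the rule. Every column $c$ now contains a cell $w_c$ that votes for $s$.

If we make the unqueried cells of column $s$ inactive, then no cell is active and $f=0$. Alternatively, choose $n$ distinct unqueried cells $u_c$, $c\in\Z_n$, in column $s$. Set $\wit(u_c)=w_c$ and $\nxt(u_c)=u_{c+1}$, and make the rest inactive. Then $s$ wins and $f=1$. So the answers given do not determine $f$.
\end{proof}

\begin{claim}\label{cl:deg}
$\deg(F)\le 4nL$.
\end{claim}

\begin{proof}
To decide whether a given column $s$ wins, it suffices to read its $2n$ cells and their witnesses, which is at most $4nL$ bits. So the indicator that $s$ wins has degree at most $4nL$. By Observation~\ref{obs:unique}, $F$ is the sum of these $n$ indicators.
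\end{proof}

The randomized and quantum algorithms carry out the same procedure. Order the cells of each column uniformly at random. For each $\ell\in\{1,2,4,\dots,2n\}$, this cuts every column into $2n/\ell$ consecutive \emph{$\ell$-blocks} of $\ell$ cells. Call column $c$ \emph{$\ell$-clean} if every cell in its first $\ell$-block votes for $c$.

\medskip
\noindent\textbf{The Procedure:}
\begin{enumerate}
\item Let $c_1$ be any column.
\item For $\ell=1,2,4,\dots,n$, find a $2\ell$-clean column that receives a vote from some cell of column $c_\ell$, and call it $c_{2\ell}$. If there is none, output $0$ and stop. We call this \emph{round $\ell$}.
\item Output $1$ if $c_{2n}$ wins, and $0$ otherwise.
\end{enumerate}

\begin{claim}\label{cl:correct}
For every ordering, and whichever columns are chosen in Step 2, the output is $f(x)$.
\end{claim}

\begin{proof}
If no column wins, the output is $0$. Suppose $s$ wins. Then $s$ is $\ell$-clean for all $\ell$ and receives a vote from every column, so the procedure reaches Step 3. Being $2n$-clean, the column $c_{2n}$ satisfies (W1). So $c_{2n}=s$ by Observation~\ref{obs:unique}.
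\end{proof}

Let $K=4\log n$. Call the ordering \emph{good} for $x$ if, for every $\ell$, each $\ell$-block of each $\ell$-clean column votes for at most $K$ distinct columns. With a good ordering, this bound applies to the $\ell$-blocks of $c_\ell$ in every round: it is trivial for $\ell=1$, and $c_\ell$ is $\ell$-clean for $\ell>1$.

\begin{claim}\label{cl:good}
For every $x$, the ordering is good with probability at least $1-1/n$.
\end{claim}

\begin{proof}
Fix a column $c$, a length $\ell$ and an index $j>1$. Let $A$ and $B$ be the first and the $j$th $\ell$-blocks of $c$. Condition on the set $A\cup B$, and let $t$ be the number of its cells that do not vote for $c$. The block $B$ can violate goodness only if $t\ge K$ and all $t$ of these cells lie in $B$. Since $B$ is a uniformly random half of $A\cup B$, the latter event has probability $\binom{\ell}{t}/\binom{2\ell}{t}\le 2^{-t}$. There are fewer than $4n^2$ triples $(c,\ell,j)$, and $4n^2\,2^{-K}\le 1/n$.
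\end{proof}

\begin{claim}\label{cl:R}
$\roc(f)=O(n\log^2 n)$.
\end{claim}

\begin{proof}
Run the procedure, never querying a cell twice. In round $\ell$, read all of column $c_\ell$, and then the first $2\ell$-block of each column for which it votes. With a good ordering this costs at most $2n+(2n/\ell)\cdot K\cdot 2\ell=O(n\log n)$ queries. There are $\log n+1$ rounds, and Step 3 costs at most $4n$ queries. With any other ordering we read at most all $2n^2$ cells, which by Claim~\ref{cl:good} adds at most $2n$ to the expected cost. By Claim~\ref{cl:correct}, the output is always correct.
\end{proof}

\begin{claim}\label{cl:Q}
$\qqc(f)=\tO(\sqrt n)$.
\end{claim}

\begin{proof}
We use the following subroutine on an $\ell$-block $B$ of $c_\ell$. First list the votes of $B$ by $K$ searches, each for a cell of $B$ whose vote is not yet listed. Then test each listed column $c$ for being $2\ell$-clean, by searching its first $2\ell$-block for a cell not voting for $c$. This takes at most $2K$ searches and $\tO(\sqrt\ell)$ queries. If $B$ has at most $K$ distinct votes, then with error at most $2K/n\le 1/10$ the subroutine returns a $2\ell$-clean column that receives a vote from $B$, or correctly reports that there is none.

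To perform round $\ell$, search the $2n/\ell$ blocks of $c_\ell$ for one that votes for a $2\ell$-clean column, using the subroutine as the test. Then run the subroutine once more on that block to obtain $c_{2\ell}$. If either step returns nothing, output $0$. The round costs $\tO(\sqrt{2n/\ell}\cdot\sqrt\ell)=\tO(\sqrt n)$ queries.

Step 3 takes three searches over the $2n$ cells of $c_{2n}$: for a violation of (W1), for an active cell, and for a violation of (W3). Testing a cell $u$ requires reading only $u$, $\wit(u)$ and $\nxt(u)$.

The total is $\tO(\sqrt n)$ queries, whatever the ordering. By Claim~\ref{cl:correct}, the output is correct unless the ordering is not good, a round errs, or Step 3 errs. This has probability at most
\[
\frac1n+(\log n+1)\,\frac{2K+1}{n}+\frac3n<\frac13.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Claims~\ref{cl:trans} and~\ref{cl:deg} give the invariance and the degree bound. A query to a symbol $x_u$ in \eqref{eq:F} can be simulated by $L$ classical queries to $z$, or by $2L$ quantum queries (to compute and uncompute). So Claims~\ref{cl:R} and~\ref{cl:Q} give $\roc(F)=O(n\log^3n)$ and $\qqc(F)=\tO(\sqrt n)$.

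For the lower bound, fix one preimage under $\De$ for each symbol. This turns any $x$ into a string $z$ with $F(z)=f(x)$, each bit of which is determined by one symbol of $x$. Hence $\dqc(F)\ge\dqc(f)\ge n^2$ by Claim~\ref{cl:D}.
\end{proof}

\section{Conclusion}

The three separations of Theorem~\ref{thm:ckp} already hold for a function invariant under cyclic shifts, and its symmetry can be read off from its definition. Our argument leaves two questions unanswered.
\begin{itemize}
\item Logarithmic factors enter through the length of the pointers, the number of rounds and the sampling bound.
\begin{open}
Is there a family of transitive functions with $\dqc(F)\to\infty$ and $\dqc(F)=\Omega(\roc(F)^2)$?
\end{open}
\item Offsets work because a shift that fixes one cell fixes all of them. Larger transitive groups lack this property.
\begin{open}
Can a graph property achieve the three separations of Theorem~\ref{thm:ckp}?
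\end{open}
\end{itemize}

\end{document}
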